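\documentclass[12pt,a4paper]{amsart}
\usepackage[left=3cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Nb}{\overline{\mathcal{N}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\es}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\bar\gamma}
\newcommand{\hs}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

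\title[A short proof for the Lepski\u{\i} principle]
{A short proof of the oracle inequality for the Lepski\u{\i} principle
in supervised learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanchard, Math\'e and M\"ucke showed that a Lepski\u{\i} rule with a varying
norm tunes kernel spectral regularization for the prediction error and the
reconstruction error at once. We give a short proof of their oracle inequality
in its full generality, with a smaller logarithmic factor. The source condition
is moved to the empirical second moment operator, after which the problem is one
of fixed design. Apart from the spectral theorem, the only result quoted is
Bernstein's inequality in Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

Consider the regression model
\[
  Y_i=f_\rho(X_i)+\eps_i,\qquad i=1,\dots,n,
\]
with independent and identically distributed pairs $(X_i,Y_i)$, and with $f_\rho$
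in a reproducing kernel Hilbert space $\HH$. An estimator can be judged by its
prediction error, measured in $L^2(\rho_X)$, or by its reconstruction error,
measured in $\HH$. We are concerned with the spectral estimators
\begin{equation}\label{eq:est}
  f_\z^\lam=g_\lam(B_\x)T_\x^*\y,\qquad 0<\lam\le\kappa^2,
\end{equation}
whose ingredients are recalled in Section~\ref{sec:frame}, and with a choice of
$\lam$ from the data that is good for both errors.

When the regularity of $f_\rho$ is known, rates for such estimators are given
in~\cite{CDV07,BPR07,BM18}; see also~\cite{GS25} for general source conditions.
When it is unknown, one can balance estimators against each other following
Lepski\u{\i}~\cite{Lep90}, as was done in learning theory
in~\cite{DPR10,LMP20,Muc18}. Blanchard, Math\'e and M\"ucke~\cite{BMM19} let the
norm used for balancing depend on $\lam$. Their main result,
\cite[Theorem~4.1]{BMM19}, is an oracle inequality for a whole scale of norms,
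containing both of the above. Later work has studied other rules, under power-type
source conditions: discrepancy principles~\cite{CW21}, and comparisons of
neighbouring ridge estimators~\cite{Lin23,WCW26}. We know of no second proof of
the theorem of~\cite{BMM19} in its generality.

The original proof bounds the error at each grid point by population quantities,
converts these to empirical ones in order to run the rule, and then converts back.
This calls for a two-sided comparison of effective dimensions, an operator product
estimate combined with Cordes' inequality, and separate perturbation bounds for the
Lipschitz and the sublinear factor of the index function. The proof given here
avoids these steps by means of three observations.
\begin{enumerate}
\item Freeze the index function below the parameter $\tau$ with which we want to
compete, and add a constant of order $n^{-1/2}$. The resulting function $\chi$
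satisfies one scalar inequality, which shows that $f_\rho$ obeys a source condition
for $\chi(B_\x)$. The bias at every parameter below $\tau$ is then a scalar
calculation.
\item Given the design, the noise is bounded directly by the empirical effective
dimension, which is the quantity in the rule. So only an upper bound on that
dimension is needed, and it comes from the sign of a remainder term.
\item The balancing argument needs only a constant bound on the bias below $\tau$.
It then has two cases, and requires no auxiliary oracle parameter.
\end{enumerate}
As a by-product, the factor $384L^3$ of~\cite{BMM19}, where $L$ is of order
$\log(\eta^{-1}\log n)$ at confidence $1-\eta$, becomes $160L^{3/2}$.

Several ingredients are borrowed. The rule, the theorem and the triangle inequality
behind the balancing argument are from~\cite{BMM19,Lep90}. Conditioning on the
design and changing norms afterwards is the strategy of~\cite{HKZ14,CW21}.
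Comparing Hilbert--Schmidt norms entry by entry in two eigenbases is
classical~\cite{BS03}, and is how \cite[Lemma~2]{BMM19} treats sublinear functions.
The weighted covariance estimate is of the type used in~\cite{CDV07}. Resolvent
expansions appear in~\cite{RCR15,GLZ17}, and concavity of the effective dimension
is used in expectation in~\cite{MR22}.

Section~\ref{sec:frame} fixes the notation, and Section~\ref{sec:lep} contains the
deterministic balancing argument. In Section~\ref{sec:main} we state the theorem and
reduce it to one proposition, which is proved in Appendices~\ref{app:prob}
and~\ref{app:proof}. Appendix~\ref{app:ex} is not part of the proof. It shows that
the noise assumption of~\cite{BMM19} has to be read conditionally on the input.

\section{The supervised learning framework}\label{sec:frame}

\subsection{Operators and norms}
Let $(X,Y)$ have law $\rho$ on $\X\times\R$, where $\X$ is a standard Borel space,
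and let $f_\rho(x)=\E[Y\mid X=x]$. The sample $\z=(\x,\y)$ consists of $n\ge2$
independent copies $(x_i,y_i)$, and $\eps_i=y_i-f_\rho(x_i)$. Let $\HH$ be a
separable reproducing kernel Hilbert space with measurable kernel $K$ and
$\kappa^2=\sup_xK(x,x)<\infty$. We write $\|\cdot\|$ for its norm and for the
operator norm, and $\preceq$ for the order of self-adjoint operators.
With $K_x=K(x,\cdot)$, put
\[
  B=\E[K_X\otimes K_X],\qquad
  B_\x=\frac1n\sum_{i=1}^nK_{x_i}\otimes K_{x_i},\qquad
  T_\x^*\y=\frac1n\sum_{i=1}^ny_iK_{x_i},
\]
and $\Delta=B-B_\x$. The operators $B$ and $B_\x$ are nonnegative with trace at most
$\kappa^2$, so each has an orthonormal eigenbasis with eigenvalues in
$[0,\kappa^2]$. The norm $\|B^sf\|$ is the $\HH$-norm for $s=0$ and the
$L^2(\rho_X)$-norm for $s=1/2$. The rule uses the observable norms
$\|f\|_\mu=\|(I+B_\x/\mu)^{1/2}f\|$, which satisfy
\begin{equation}\label{eq:norms}
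  \|f\|_\lam\le\|f\|_\mu\le\sqrt{\lam/\mu}\,\|f\|_\lam,\qquad 0<\mu\le\lam.
\end{equation}

\subsection{Regularization}
An \emph{index function} is a continuous nondecreasing function on $[0,\kappa^2]$
that vanishes at $0$ and is positive elsewhere. One such function \emph{covers}
another if the quotient of the first by the second is nondecreasing on
$(0,\kappa^2]$.

\begin{defi}
Put $r_\lam(t)=1-tg_\lam(t)$. The family $(g_\lam)$ is a \emph{regularization with
qualification} $\psi$, an index function, if for all $\lam,t\in(0,\kappa^2]$
\[
  |g_\lam(t)|\le\gamma_{-1}/\lam,\qquad |r_\lam(t)|\le\gamma_0,\qquad
  |r_\lam(t)|\psi(t)\le\gamma_\psi\psi(\lam).
\]
We set $\gb=\max(\gamma_0+1,\gamma_{-1},\gamma_\psi)$.
\end{defi}

Since $T_\x^*\y\perp\ker B_\x$, we may take $g_\lam(0)=0$ in~\eqref{eq:est}. Then,
for all $t\in[0,\kappa^2]$,
\begin{equation}\label{eq:filter}
  (t+\lam)|g_\lam(t)|\le2\gb,\qquad |r_\lam(t)|\le\gb,\qquad
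  |r_\lam(t)|\psi(t)\le\gb\psi(\lam).
\end{equation}

\subsection{Effective dimensions}
For $\lam>0$ let
\[
  \NN(\lam)=\Tr\big[B(B+\lam)^{-1}\big],\qquad
  \NN_\x(\lam)=\Tr\big[B_\x(B_\x+\lam)^{-1}\big],
\]
and write $\Nb=\NN\vee1$, $\Nb_\x=\NN_\x\vee1$. With the noise constants $\sigma,M$
of Assumption~\ref{ass:noise} below, define
\[
  \es(\lam)=\frac{\sigma\sqrt{\Nb(\lam)}+M/5}{\sqrt{\lam n}},\qquad
  \es_\x(\lam)=\frac{\sigma\sqrt{2\Nb_\x(\lam)}+M/5}{\sqrt{\lam n}}.
\]
As $\lam$ grows, $t/(t+\lam)$ decreases and $\lam t/(t+\lam)$ increases. Hence both
$S=\es$ and $S=\es_\x$ satisfy
\begin{equation}\label{eq:S}
  \sqrt{\lam/\mu}\;S(\lam)\le S(\mu)\le(\lam/\mu)\,S(\lam),\qquad 0<\mu\le\lam.
\end{equation}

\section{The Lepski\u{\i} principle with varying norms}\label{sec:lep}

This section is deterministic. Fix $q>1$, $\theta>0$, a grid
$\Lambda=\{\kappa^2q^{-i}:0\le i\le i_0\}$, elements $f^\lam\in\HH$ for
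$\lam\in\Lambda$, and a positive function $S$ satisfying~\eqref{eq:S}.

\begin{defi}\label{def:rule}
A parameter $\lam\in\Lambda$ is \emph{accepted} if
\[
  \|f^\lam-f^\mu\|_\mu\le\theta S(\mu)\qquad
  \text{for all }\mu\in\Lambda\text{ with }\mu\le\lam.
\]
The smallest grid point is always accepted. Let $\hat\lam$ be the largest
accepted one.
\end{defi}

\begin{prop}\label{prop:lep}
Let $f\in\HH$, $\tau\in\Lambda$ and $\alpha\ge0$ be such that
\begin{equation}\label{eq:hyp}
  \|f^\mu-f\|_\mu\le\tfrac\theta4\big(\alpha+S(\mu)\big)\qquad
  \text{for all }\mu\in\Lambda\text{ with }\mu\le\tau.
\end{equation}
Then $\|f^{\hat\lam}-f\|_\tau\le\theta\big(\tfrac q2\,\alpha+\tfrac54S(\tau)\big)$.
\end{prop}

\begin{proof}
Every grid point $\lam\le\tau$ with $S(\lam)\ge\alpha$ is accepted. Indeed, a grid
point $\mu\le\lam$ also has $S(\mu)\ge\alpha$, so \eqref{eq:norms}, \eqref{eq:hyp}
and~\eqref{eq:S} give
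\[
  \|f^\lam-f^\mu\|_\mu\le\sqrt{\lam/\mu}\,\|f^\lam-f\|_\lam+\|f^\mu-f\|_\mu
  \le\tfrac\theta2\sqrt{\lam/\mu}\,S(\lam)+\tfrac\theta2S(\mu)\le\theta S(\mu).
\]
If $\hat\lam<\tau$, then $q\hat\lam\le\tau$ is a grid point that is not accepted.
Thus $S(\hat\lam)\le qS(q\hat\lam)<q\alpha$, and
\[
  \|f^{\hat\lam}-f\|_\tau\le\|f^{\hat\lam}-f\|_{\hat\lam}
  \le\tfrac\theta4(1+q)\alpha.
\]
If $\hat\lam\ge\tau$, then, because $\hat\lam$ is accepted,
\[
  \|f^{\hat\lam}-f\|_\tau\le\|f^{\hat\lam}-f^\tau\|_\tau+\|f^\tau-f\|_\tau
  \le\theta S(\tau)+\tfrac\theta4\big(\alpha+S(\tau)\big).\qedhere
\]
\end{proof}

\section{The oracle inequality in supervised learning}\label{sec:main}

\begin{assumption}\label{ass:noise}
There are known constants $\sigma,M>0$ such that, almost surely,
\[
  \E\big[(Y-f_\rho(X))^k\mid X\big]\le\frac{k!}2\,\sigma^2M^{k-2}
  \qquad\text{for all integers }k\ge2.
\]
\end{assumption}

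Fix $q>1$ and $\eta\in(0,1)$, and put
\[
  L=2\log\Big(\frac{8\log n}{\eta\log q}\Big).
\]
Starting from $\Lambda^{(q)}=\{\kappa^2q^{-i}:i=0,1,\dots\}$, define the grids
\[
  \Lambda_0=\big\{\lam\in\Lambda^{(q)}:\lam\ge100\kappa^2L^2/n\big\},\qquad
  \Lambda_\x=\big\{\lam\in\Lambda_0:\lam\ge3\kappa^2\Nb_\x(\lam)/n\big\},
\]
and the deterministic parameter
\begin{equation}\label{eq:lmin}
  \lam_{\min}=q\min\big\{\lam>0:\ \lam\ge100\kappa^2L^2/n\ \text{ and }\
  \lam\ge6\kappa^2\Nb(\lam)/n\big\}.
\end{equation}
Each of these conditions is preserved when $\lam$ increases. In particular
$\Lambda_\x$ is an initial segment of $\Lambda^{(q)}$. The theorem concerns the range
$[\lam_{\min},\kappa^2]$ and is void if that range is empty, so we assume
$\lam_{\min}\le\kappa^2$ from now on. This forces $n\ge6q$ and $n\ge100L^2$, whence
\begin{equation}\label{eq:L}
  L>2\log8>4\qquad\text{and}\qquad\kappa^2\in\Lambda_0.
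\end{equation}

\begin{defi}[The rule of \cite{BMM19}]
Given a threshold $\theta$, let $\hat\lam_\z$ be the parameter of
Definition~\ref{def:rule} for $\Lambda=\Lambda_\x$, $f^\lam=f_\z^\lam$ and
$S=\es_\x$. If $\Lambda_\x$ is empty, let $\hat\lam_\z=\kappa^2$.
\end{defi}

\begin{assumption}\label{ass:source}
We have $f_\rho=\phi(B)h$ with $\|h\|\le1$ and an index function
$\phi=\varphi_1\varphi_2$. The factors are nonnegative and nondecreasing,
$\varphi_1$ is $\ell$-Lipschitz, and $\varphi_2(t)/t$ is nonincreasing.
The qualification $\psi$ covers $\sqrt t$, and $\omega(t)=\psi(t)/\sqrt t$
covers~$\phi$.
\end{assumption}

The approximation term is
\[
  \A(\lam)=\phi(\lam)+a_n,\qquad
  a_n=\frac{\ell\varphi_2(\kappa^2)\kappa^2}{\sqrt n}.
\]

\begin{theo}\label{theo:main}
Let Assumptions~\ref{ass:noise} and~\ref{ass:source} hold, and let
$\theta\ge20\gb L$. With probability at least $1-\eta$, for all $s\in[0,\frac12]$,
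\[
  \big\|B^s(f_\rho-f_\z^{\hat\lam_\z})\big\|
  \le\tfrac52\,q\,\theta\sqrt L\;
  \min_{\lam\in[\lam_{\min},\kappa^2]}\lam^s\big(\A(\lam)+\es(\lam)\big).
\]
\end{theo}

\begin{rem}
The rule in \cite[Definition~5]{BMM19} has $\theta=64\gb L$, while the proof there
works with $\theta=64\gb L^2$. For these two thresholds our prefactor is
$160q\gb L^{3/2}$ and $160q\gb L^{5/2}$, respectively. Both are below the prefactor
$384q\gb L^3$ of \cite[Theorem~4.1]{BMM19}, so that theorem follows for either
version of the rule.
\end{rem}

\begin{rem}
In \cite[Assumption~2]{BMM19} the moment bound is printed without the conditioning
on $X$. The proof there uses the conditional form, through
\cite[Proposition~5.2]{BM18}, and without the conditioning the theorem is false;
see Appendix~\ref{app:ex}.
\end{rem}

For example, let $\NN(\lam)=O(\lam^{-b})$ and $\phi(t)=t^r$, with $r>0$ and enough
qualification. For fixed $\eta$ and $\theta=64\gb L$, the choice
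$\lam=n^{-1/(2r+1+b)}$ in the minimum gives the rate
$n^{-(r+s)/(2r+1+b)}(\log\log n)^{3/2}$.

All the estimates we need are collected in the next statement, which is proved in
Appendix~\ref{app:proof}.

\begin{prop}\label{prop:key}
Under Assumptions~\ref{ass:noise} and~\ref{ass:source}, with probability at least
$1-\eta$, every $\tau\in\Lambda^{(q)}$ with $\tau\ge\lam_{\min}/q$ satisfies:
\begin{itemize}
\item[(a)] $\Nb_\x(\tau)\le2\Nb(\tau)$;
\item[(b)] $B+\tau\preceq L(B_\x+\tau)$;
\item[(c)] $\|f_\z^\mu-f_\rho\|_\mu\le5\gb L\big(\A(\tau)+\es_\x(\mu)\big)$
for all $\mu\in\Lambda_0$ with $\mu\le\tau$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Work on the event of Proposition~\ref{prop:key} and put
$e=f_\z^{\hat\lam_\z}-f_\rho$. Given $\lam\in[\lam_{\min},\kappa^2]$, choose
$\tau\in\Lambda^{(q)}$ with $\lam/q<\tau\le\lam$. Then $\tau$ meets both conditions
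in~\eqref{eq:lmin}. By~(a) and~\eqref{eq:S},
\[
  \tau\in\Lambda_\x\qquad\text{and}\qquad
  \es_\x(\tau)\le2\es(\tau)\le2q\,\es(\lam).
\]
By~(c), Proposition~\ref{prop:lep} applies with $\alpha=\A(\tau)\le\A(\lam)$, and
yields
\[
  \|e\|_\tau\le\tfrac52\,q\,\theta\big(\A(\lam)+\es(\lam)\big).
\]
Finally, $t^{2s}\le\tau^{2s}(1+t/\tau)$ for $t\ge0$ and $s\in[0,\frac12]$, so (b) gives
\[
  \|B^se\|\le\tau^s\|(I+B/\tau)^{1/2}e\|\le\lam^s\sqrt L\,\|e\|_\tau.\qedhere
\]
\end{proof}

\appendix

\section{Probabilistic estimates at one grid point}\label{app:prob}

We quote Bernstein's inequality in Hilbert space~\cite{PS86}; it also follows at
once from \cite[Theorem~3.1]{Pin94}. Let $\xi_1,\dots,\xi_n$ be independent centred
vectors in a separable Hilbert space, not necessarily identically distributed, with
\[
  \frac1n\sum_{i=1}^n\E\|\xi_i\|^k\le\frac{k!}2Vb^{k-2}
  \qquad\text{for all integers }k\ge2.
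\]
Then $\mathbb P(\|\sum_i\xi_i\|>r)\le2\exp\big(-r^2/(2nV+2br)\big)$ for $r>0$.
Taking $r=\sqrt{2nVL}+2bL$, we get, with probability at least $1-2e^{-L}$,
\begin{equation}\label{eq:bern}
  \Big\|\frac1n\sum_{i=1}^n\xi_i\Big\|\le\sqrt{\frac{2VL}n}+\frac{2bL}n.
\end{equation}

\begin{lem}\label{lem:prob}
Let Assumption~\ref{ass:noise} hold and let $\mu\in\Lambda_0$. Each of the following
has probability at least $1-2e^{-L}$:
\begin{align}
  \|(B+\mu)^{-1/2}\Delta\|_\hs^2&\le3L\kappa^2\Nb(\mu)/n,\label{eq:cov}\\
  \NN_\x(\mu)&\le2\Nb(\mu),\label{eq:dim}\\
  \|(B_\x+\mu)^{-1/2}T_\x^*\eps\|&\le\sqrt{L\mu}\;\es_\x(\mu).\label{eq:noise}
\end{align}
\end{lem}

\begin{proof}
\emph{The design.} Put $R=(B+\mu)^{-1}$ and $b=\kappa^2/\mu$. Let $\zeta(x)$ be either
the Hilbert--Schmidt operator $\mu^{-1/2}R^{1/2}(K_x\otimes K_x)$ or the number
$\mu\|RK_x\|^2$. In both cases $\|\zeta(x)\|\le\sqrt b\,\|R^{1/2}K_x\|\le b$, and so
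$\E\|\zeta(X)\|^2\le b\,\NN(\mu)$. Since $2^{k-2}\le k!/2$, the bound~\eqref{eq:bern}
applies to $\xi_i=\zeta(x_i)-\E\zeta(X)$ with $V=b\,\Nb(\mu)$. The number $\beta=bL/n$
is at most $1/(100L)\le1/400$. Hence
\[
  \Big\|\frac1n\sum_i\xi_i\Big\|\le\sqrt{2\beta\Nb(\mu)}+2\beta
  \le\sqrt{3\beta\Nb(\mu)}\le\Nb(\mu).
\]
For the first choice of $\zeta$, the bound $\sqrt{3\beta\Nb(\mu)}$ is~\eqref{eq:cov}.
For the second choice, put $R_\x=(B_\x+\mu)^{-1}$. The resolvent identity gives
$R_\x-R=R\Delta R+R\Delta R_\x\Delta R\succeq R\Delta R$, and therefore
\[
  \NN_\x(\mu)-\NN(\mu)=\mu\Tr[R-R_\x]\le-\mu\Tr[R\Delta R]=\frac1n\sum_i\xi_i.
\]
This proves~\eqref{eq:dim}.

\emph{The noise.} Condition on $\x$. The $\eps_i$ are then independent and centred,
and their $k$-th absolute moments are at most $\frac{k!}2\sigma^2(2M)^{k-2}$. (For
odd $k$, apply the Cauchy--Schwarz inequality to the moments of orders $k\pm1$.) The
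vectors $R_\x^{1/2}K_{x_i}$ are now fixed. Their norms are at most $\kappa/\sqrt\mu$,
and their squared norms have average $\NN_\x(\mu)$. So \eqref{eq:bern} applies to
$\xi_i=\eps_iR_\x^{1/2}K_{x_i}$, with $V=\sigma^2\Nb_\x(\mu)$ and $2M\kappa/\sqrt\mu$
in place of $b$. As $L\kappa/\sqrt{\mu n}\le1/10$ and $\sqrt L\ge2$, it gives
\[
  \|R_\x^{1/2}T_\x^*\eps\|\le\sigma\sqrt{\frac{2L\Nb_\x(\mu)}n}+\frac{2M}{5\sqrt n}
  \le\sqrt{L\mu}\;\es_\x(\mu).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{app:proof}

Let $m=\log n/\log q>1$. The grid $\Lambda_0$ has at most $1+m\le2m$ points. Thus
\eqref{eq:cov}--\eqref{eq:noise} hold for all $\mu\in\Lambda_0$ outside an event of
probability at most $12me^{-L}=12m(\eta/8m)^2\le\eta$. We assume that they hold; the
rest of the argument is deterministic.

Fix $\tau$ as in the proposition. Then $\tau\in\Lambda_0$, and (a) follows
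from~\eqref{eq:dim}. We use~\eqref{eq:cov} at two points: at $\tau$, where
$6\kappa^2\Nb(\tau)/n\le\tau$, and at $\kappa^2$, where $\Nb(\kappa^2)=1$ and
$B+\kappa^2\preceq2\kappa^2$. This gives
\begin{equation}\label{eq:two}
  \|(B+\tau)^{-1/2}\Delta\|_\hs^2\le L\tau/2,\qquad
  \|\Delta\|_\hs\le\kappa^2\sqrt{6L/n}.
\end{equation}

\subsection{Change of norm}
By~\eqref{eq:two}, for every $f\in\HH$,
\[
  \langle f,\Delta f\rangle
  =\big\langle(B+\tau)^{1/2}f,(B+\tau)^{-1/2}\Delta f\big\rangle
  \le\tfrac12\langle f,(B+\tau)f\rangle+\tfrac L4\tau\|f\|^2.
\]
Hence $B+\tau\preceq2(B_\x+\tau)+\frac L2\tau\preceq L(B_\x+\tau)$, which is~(b).
Equivalently, $\|(B_\x+\tau)^{-1/2}(B+\tau)^{1/2}\|\le\sqrt L$, and so
\begin{equation}\label{eq:rel}
  \|(B_\x+\tau)^{-1}\Delta\|_\hs
  \le\tau^{-1/2}\sqrt L\,\|(B+\tau)^{-1/2}\Delta\|_\hs\le L/\sqrt2.
\end{equation}

\subsection{An empirical source condition}
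Put $\chi(t)=\A(t\vee\tau)>0$ for $t\in[0,\kappa^2]$.

\begin{lem}\label{lem:source}
We have $\|\chi(B_\x)^{-1}f_\rho\|\le3L$.
\end{lem}

\begin{proof}
Let $u,v\in(0,\kappa^2]$. The value $\varphi_2(v)$ lies between $\varphi_2(u)$ and
$(v/u)\varphi_2(u)$. Hence
\begin{align*}
  |\phi(v)-\phi(u)|
  &\le\varphi_2(v)\,|\varphi_1(v)-\varphi_1(u)|
     +\varphi_1(u)\,|\varphi_2(v)-\varphi_2(u)|\\
  &\le\Big(\ell\varphi_2(\kappa^2)+\frac{\phi(u)}u\Big)|v-u|
   \le\A(u)\Big(\frac{\sqrt n}{\kappa^2}+\frac1u\Big)|v-u|.
\end{align*}
Applying this to $u\vee\tau$ and $v\vee\tau$, we obtain for all $u,v\in[0,\kappa^2]$
\begin{equation}\label{eq:scalar}
  \Big|\frac{\chi(v)}{\chi(u)}-1\Big|\le w(u)\,|v-u|,\qquad
  w(u)=\frac{\sqrt n}{\kappa^2}+\frac2{u+\tau}.
\end{equation}
Take orthonormal eigenbases with $B_\x e_i=u_ie_i$ and $Be_j'=v_je_j'$. Between these
bases, the operators $\chi(B_\x)^{-1}\chi(B)-I$ and $w(B_\x)\Delta$ have the entries
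\[
  \Big(\frac{\chi(v_j)}{\chi(u_i)}-1\Big)\langle e_i,e_j'\rangle
  \qquad\text{and}\qquad w(u_i)(v_j-u_i)\langle e_i,e_j'\rangle.
\]
By~\eqref{eq:scalar}, the Hilbert--Schmidt norm of the first is at most that of the
second. With \eqref{eq:two}, \eqref{eq:rel} and $L\ge4$, it follows that
\[
  \|\chi(B_\x)^{-1}\chi(B)\|\le1+\|w(B_\x)\Delta\|_\hs
  \le1+\sqrt{6L}+\sqrt2\,L\le3L.
\]
To finish, note that $\|\chi(B)^{-1}f_\rho\|\le1$, because $\phi\le\chi$.
\end{proof}

\subsection{Bias and noise}
Let $\mu\in\Lambda_0$ with $\mu\le\tau$. Since $T_\x^*\y=B_\x f_\rho+T_\x^*\eps$,
\[
  f_\z^\mu-f_\rho=-r_\mu(B_\x)f_\rho+g_\mu(B_\x)T_\x^*\eps.
\]
For the first term we claim that
\begin{equation}\label{eq:bias}
  \sqrt{1+t/\mu}\;|r_\mu(t)|\,\chi(t)\le\sqrt2\,\gb\,\A(\tau),
  \qquad t\in[0,\kappa^2].
\end{equation}
For $t\le\mu$ this follows from $\chi(t)=\A(\tau)$ and $|r_\mu(t)|\le\gb$. For
$t>\mu$, by~\eqref{eq:filter} the left side is at most
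$\sqrt2\,\gb\,\omega(\mu)\chi(t)/\omega(t)$. The function
\[
  \chi/\omega=\max\big(\phi/\omega,\ \phi(\tau)/\omega\big)+a_n/\omega
\]
is nonincreasing by Assumption~\ref{ass:source}, so this is at most
$\sqrt2\,\gb\chi(\mu)=\sqrt2\,\gb\A(\tau)$. Now \eqref{eq:bias} and
Lemma~\ref{lem:source} give
\[
  \|r_\mu(B_\x)f_\rho\|_\mu\le3\sqrt2\,\gb L\,\A(\tau).
\]
For the second term, \eqref{eq:filter} and~\eqref{eq:noise} give
\[
  \|g_\mu(B_\x)T_\x^*\eps\|_\mu
  \le2\gb\,\mu^{-1/2}\|(B_\x+\mu)^{-1/2}T_\x^*\eps\|
  \le2\gb\sqrt L\;\es_\x(\mu).
\]
Adding the two bounds proves~(c). \qed

\section{Why the noise assumption is conditional}\label{app:ex}

The following example satisfies the unconditional moment bound, but violates the
conclusion of \cite[Theorem~4.1]{BMM19} for both thresholds.

Take $q=2$, $\eta=1/2$ and $n=d^4$, and let $d\to\infty$ through powers of $2$, so
that $L=O(\log\log d)$. On $\X=\{0,\dots,d\}$ let $K(x,x')=\mathbf 1\{x=x'\ne0\}$, and
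give each point $j\ge1$ the mass $\mu=d^{-2}$. Let $Y=0$ if $X=0$, and let $Y$ be an
independent symmetric sign otherwise. Then $\kappa=1$, $f_\rho=0$, and
$\E|Y|^k=1/d$, so the unconditional bound holds with $\sigma^2=1/d$ and $M=1$. Use
$g_\lam(t)=1/(t+\lam)$, $\psi(t)=t$ and $\phi(t)=\sqrt{t/n}$, with $\varphi_1=1$ and
$\ell=0$. For large $d$ we have $\lam_{\min}\le1$, and the asserted bound for $s=0$,
evaluated at $\lam=1$, is $O(L^3d^{-2})$.

In the orthonormal basis $K_1,\dots,K_d$, the operator $B_\x$ is diagonal, and its
entries $p_j$ are the empirical frequencies. Put $W=T_\x^*\y$. Direct computation gives
\[
  \E p_j=\mu,\qquad \Var p_j\le d^{-6},\qquad
  \E\|W\|^2=d^{-5},\qquad \Var\|W\|^2=O(d^{-11}).
\]
By Chebyshev's inequality, with probability tending to one, $B_\x\preceq2\mu$ and
$\|W\|\ge d^{-5/2}/2$. Since $\NN_\x\le d$, for large $d$ we have $\mu\in\Lambda_\x$
and $\es_\x(\mu)\le2/d$. Every grid point $\lam\ge4\mu$ is then rejected, because
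\[
  \|f_\z^\lam-f_\z^\mu\|_\mu\ge\Big(\frac1{3\mu}-\frac1{4\mu}\Big)\|W\|
  \ge\frac{d^{-1/2}}{24}>\theta\,\es_\x(\mu).
\]
Thus $\hat\lam_\z\le2\mu$, and
$\|f_\z^{\hat\lam_\z}-f_\rho\|\ge\|W\|/(4\mu)\ge d^{-1/2}/8$, which exceeds the
asserted bound.

\end{document}
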